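\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Com}{\operatorname{Comod}}
\newcommand{\Aaut}{A_{\mathbf{aut}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

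\begin{document}
\title{Quantum automorphism groups and deformations of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fusion rules of a semisimple tensor category determine whether it is Morita equivalent to a free product, and which fusion rules the factors can have. No unitary, pivotal or braided structure is assumed. As an application, we describe all cosemisimple Hopf algebras with the fusion rules of a nontrivial free wreath product by a quantum permutation group: they are the quantum automorphism groups of measured algebras equipped with a tensor category of bimodules. We deduce that there is a finitely generated cosemisimple Hopf algebra whose fusion rules are not those of any compact quantum group.
\end{abstract}

\section{Introduction and main results}

Two cosemisimple Hopf algebras, or two semisimple tensor categories, are called \emph{deformations} of each other when their fusion semi-rings are isomorphic \cite{Ba3}. The problem of finding all deformations of a given quantum group goes back to Woronowicz \cite{Wo}, and it has mostly been studied for reductive groups, see for instance \cite{KW,Bi1}. For $SO(3)$, Banica \cite{Ba1,Ba2} showed that Wang's quantum automorphism groups $\Aaut(B,\varphi)$ \cite{Wa} provide deformations, and Mrozinski \cite{Mr} proved that they provide all the compact ones. The tensor categories with these fusion rules were classified by Etingof and Ostrik \cite{EO}.

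Quantum automorphism groups belong to a much larger family, the free wreath products \cite{Bi2,LT,FP}. By work of Tarrago and Wahl \cite{TW}, see also \cite{Va}, their representation categories become free products after a Morita equivalence. One may therefore ask whether their deformations have the same structure. For an actual free product this is easy, since the factors are visible as sub-semi-rings. After a Morita equivalence, a factor need no longer be a subcategory. Moreover, the algebra implementing a Morita equivalence does not in general survive a deformation: the group algebra of $\mathbb Z/2$ disappears when the category of $\mathbb Z/2$-graded spaces is twisted by a nontrivial $3$-cocycle. Our main result is that for free products the whole structure does survive.

\begin{theo}\label{main}
Let $\cC$ be a semisimple tensor category which is Morita equivalent to a free product $\cD_1*\cD_2$ of two nontrivial tensor categories. Then every deformation of $\cC$ is Morita equivalent to a free product $\cD_1'*\cD_2'$, where $\cD_i'$ is a deformation of $\cD_i$.
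\end{theo}

Theorem \ref{wreath} is more precise and gives all the deformations of $\cC$ up to tensor equivalence. The categories may have infinitely many simple objects and need not have a dimension function.

We then return to Hopf algebras. Let $R$ be the fusion semi-ring of a nontrivial tensor category, and let $R^{\wr}$ be its free wreath product by the semi-ring of $SO(3)$ (see Section 4 for the definitions). When $R$ comes from a compact quantum group $G$, this is the semi-ring of $G\wr_*S_N^+$, $N\geq4$, computed in \cite{LT,FP}.

\begin{theo}\label{hopf}
The cosemisimple Hopf algebras with corepresentation semi-ring $R^\wr$ are exactly the quantum automorphism groups $\Aaut(B,\varphi,\Psi)$, where $(B,\varphi)$ is a generic measured semisimple algebra and $\Psi$ is a tensor functor from a tensor category with semi-ring $R$ to finite dimensional $B$-bimodules.
\end{theo}

Thus the problem of categorifying $R$ is contained in a deformation problem for Hopf algebras whenever $R$ has finite rank, even if $R$ has no integer valued dimension function. This separates the cosemisimple theory from the compact one already at the level of fusion rules.

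\begin{theo}\label{compact}
Let $R$ be the semi-ring of a nontrivial fusion category. Then $R^\wr$ is the corepresentation semi-ring of a finitely generated cosemisimple Hopf algebra. It is that of a compact Hopf algebra if and only if $R$ is the semi-ring of a unitary fusion category. In particular, there is a finitely generated cosemisimple Hopf algebra with no compact deformation.
\end{theo}

The last assertion uses Schopieray's examples \cite{Sc}. We do not solve the deformation problem in general. Our method needs a nontrivial free factor, so it does not treat the non-compact deformations of $SO(3)$ itself or of other simple groups. We do not treat amalgamated free products either.

Section 2 contains the facts we need on Morita equivalence and free products. Theorem \ref{main} is proved in Section 3, Theorem \ref{hopf} in Section 4 and Theorem \ref{compact} in Section 5. The normal form for free products is proved in the Appendix.

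\section{Preliminaries}

\subsection{Tensor categories and Morita contexts}

We work over $\C$ and refer to \cite{EGNO} for general background. A \emph{tensor category} is a semisimple rigid linear monoidal category with finite dimensional morphism spaces and simple unit $\one$. It is \emph{nontrivial} if it has a simple object other than $\one$.

A \emph{tensor $2$-category} $\bT$ is the version with several objects. It consists of nonzero semisimple categories $\bT_{ij}$ with products $\bT_{ij}\times\bT_{jk}\to\bT_{ik}$, simple units, and left and right duals. If the indices are $0$ and $1$, we call $\bT$ a \emph{Morita context}, and we say that $\bT_{00}$ and $\bT_{11}$ are \emph{Morita equivalent}. A deformation of $\bT$ is a tensor $2$-category with the same indices and the same fusion rules.

We use the same letter for an object and for its class in the Grothendieck group, and we write products by juxtaposition. The notation $x\leq y$ means that $x$ is a direct summand of $y$. Left and right duals have the same class $\bar x$. With $\ip xy=\dim\Hom(x,y)$, Frobenius reciprocity reads
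$$\ip{xy}{z}=\ip{x}{z\bar y}=\ip{y}{\bar xz}.$$

An algebra $A$ in a tensor category $\cC$ is \emph{connected} if $\ip{\one}{A}=1$, and \emph{separable} if its product has a bimodule section. We use the following standard facts \cite{Mu,O1}.

\begin{itemize}
\item Given connected separable algebras $A_i$ in $\cC$, the categories of $A_i$-$A_j$-bimodules form a tensor $2$-category. Suppose that $A_0=\one$, and let $Y_i$ be $A_i$ regarded as a right module. Then the underlying object of an $A_i$-$A_j$-bimodule $X$ is $Y_iX\bar Y_j$.
\item Conversely, if $\bT$ is a Morita context and $Y\in\bT_{01}$ is simple, then $Y\bar Y$ is a connected separable algebra, and $\bT$ is the context associated with the algebras $\one$ and $Y\bar Y$ in $\bT_{00}$.
\end{itemize}

Our algebras will be internal endomorphism algebras in the sense of \cite{O1}. As our categories may be infinite, we check that they are separable.

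\begin{lemma}\label{sep}
Let $\cS$ be a full tensor subcategory of $\cC$, and let $M\in\cC$ be simple. The largest subobject $A$ of $B=M\otimes M^*$ lying in $\cS$ is a connected separable subalgebra.
\end{lemma}

\begin{proof}
Clearly $A$ is a connected subalgebra. Write $B=A\oplus B^\circ$. By Frobenius reciprocity $A\otimes B^\circ\otimes A$ has no constituent in $\cS$, so the projection $\pi:B\to A$ is an $A$-bimodule map.

For $X\in\cC$, consider the endomorphism algebras of the free bimodules on $X$:
$$\mathfrak A=\Hom(X,A\otimes X\otimes A)\subset\mathfrak B=\Hom(X,B\otimes X\otimes B).$$
The algebra $\mathfrak B\simeq\End(M^*\otimes X\otimes M)$ is semisimple, and $\pi\otimes\mathrm{id}\otimes\pi$ induces an $\mathfrak A$-bimodule retraction $\mathfrak B\to\mathfrak A$. Hence for each $d\in\mathfrak A$ there is $\sigma\in\mathfrak A$ with $d\sigma d=d$.

Take $X=A\oplus\one$, and let $d:A^{\otimes3}\to A^{\otimes2}$ be the bar differential. Then the image of $d$, which is the kernel of the product, is a bimodule direct summand of $A^{\otimes 2}$.
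\end{proof}

\subsection{Free products}

Let $\bT$ be a Morita context and $\cF$ a tensor category. We denote by $\bT*\cF$ the linear $2$-category freely generated by $\bT$ and by a copy of $\cF$ placed at the index $1$, completed under direct sums and summands. A $2$-functor from $\bT*\cF$ to a linear $2$-category with sums and summands is thus the same as a $2$-functor on $\bT$ together with a tensor functor from $\cF$ to the endomorphisms of the image of $1$. The free product $\cD_1*\cD_2$ of two tensor categories is defined in the same way. These constructions are studied in \cite{BJ,Ya,Va}.

A \emph{reduced word of length} $\ell\geq0$ is a composable product
$$t_0f_1t_1\cdots f_\ell t_\ell,\qquad t_i\in\Irr\bT,\quad f_i\in\Irr\cF,$$
in which $f_1,\dots,f_\ell$ and $t_1,\dots,t_{\ell-1}$ are different from $\one$. The following lemma is the analogue of results in \cite{Ya,Va}, and is proved in the Appendix.

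\begin{lemma}\label{normal}
$\bT*\cF$ is a Morita context, and the reduced words form a complete list of its pairwise non-isomorphic simple objects.
\end{lemma}

In particular $(\bT*\cF)_{11}=\bT_{11}*\cF$, and the fusion rules of $\bT*\cF$ depend only on those of $\bT$ and $\cF$.

\begin{defi}
The \emph{free wreath product} of $\cF$ by $\bT$ is the tensor category $\cF\wr\bT=(\bT*\cF)_{00}$.
\end{defi}

The next result is the analogue of the fact that a finite subgroup of a free product is conjugate into a factor. Statements of this kind are in \cite{AD,FM}. We give a proof which uses no dimension function.

\begin{prop}\label{torsion}
Let $\cC$ be Morita equivalent to $\cD_1*\cD_2$. After possibly exchanging the factors, we have $\cC\simeq\cD_2\wr\bT$ for a Morita context $\bT$ with $\bT_{11}=\cD_1$.
\end{prop}

\begin{proof}
Let $\bQ$ be a context with $\bQ_{00}=\cC$ and $\bQ_{11}=\cD_1*\cD_2$. For a simple $m\in\bQ_{10}$, let $S(m)$ be the set of simple constituents $w\neq\one$ of $m\bar m$. It is a finite set of alternating words, characterized by $m\leq wm$.

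If $w,w'\in S(m)$ and the word $ww'$ is alternating, then $ww'\in S(m)$. By finiteness, each word in $S(m)$ begins and ends in the same factor, and this factor is the same for all of them.

Choose $m$ so that the largest number of letters $\ell(m)$ of a word in $S(m)$ is minimal, with $\ell(m)=0$ if $S(m)$ is empty. Suppose that $\ell(m)>1$. Then $S(m)$ contains a word $ywy'$ where, say, $y,y'\in\cD_1$ and $w$ begins and ends in $\cD_2$. There are simple objects $m_1\leq\bar ym$ and $m_2\leq y'm$ with $m_1\leq wm_2$.

As $m\leq ym_1$, we have $m_2\leq zm_1$ for a simple $z\in\cD_1$. So $wz\in S(m_1)$, which forces $z=\one$. Hence all words of $S(m_1)$ begin and end in $\cD_2$. This gives $\ip{ym_1}{ym_1}=\ip{\bar yy}{m_1\bar m_1}=1$. Therefore $m=ym_1$ and $\ell(m)=\ell(m_1)+2$, contradicting minimality.

So the algebra $A=m\bar m$ lies in one factor, say $\cD_1$. Let $\bT$ be the associated context in $\cD_1$, with $A$ at the index $0$ and $\one$ at the index $1$. Then both $\cC$ and $(\bT*\cD_2)_{00}$ are equivalent to the category of $A$-bimodules in $\cD_1*\cD_2$.
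\end{proof}

\section{Deformations of free wreath products}

This section is devoted to the following result.

\begin{theo}\label{wreath}
Let $\bT$ be a Morita context and let $\cF$ be a nontrivial tensor category. The deformations of $\cF\wr\bT$ are exactly the categories $\cF'\wr\bT'$, where $\cF'$ and $\bT'$ are deformations of $\cF$ and $\bT$.
\end{theo}

By Lemma \ref{normal}, all these categories are deformations. To prove the converse, we first fix some notation.

Put $\cC=\cF\wr\bT$, $\cS=\bT_{00}$ and $I=\Irr\cF\setminus\{\one\}$. Choose a simple object $Y\in\bT_{01}$. For $f,g\in\Irr\cF$ and $t\in\Irr\bT_{11}$, put
$$a=Y\bar Y,\quad M_f=Yf\bar Y,\quad x_t^{fg}=Y\bar ftg\bar Y,\quad v(t)=Yt\bar Y,\quad n(t)=\ip{v(t)}{\one}.$$
Then $\bar YY=\sum_tn(t)t$, and for $s\in\cS$ we have
\begin{equation}\label{rule}
\bar M_f\,s\,M_g=\sum_t\ip{v(t)}{s}\,x_t^{fg}.
\end{equation}
Let $f,g\in I$. The objects $x_t^{fg}$ with $t\neq\one$ are simple, distinct and of length $2$. The simple constituents $z$ of $x_\one^{fg}=\sum_h\ip{\bar fg}{h}M_h$ have length at most $1$. We call them the \emph{short} objects for $(f,g)$, and we write $N_z=\ip{x_\one^{fg}}{z}$.

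Now let $\cC'$ be a deformation of $\cC$, and identify the two Grothendieck rings. Let $\cS'\subset\cC'$ be the full subcategory corresponding to $\cS$. For $f\in I$, Lemma \ref{sep} gives a connected separable algebra $A_f\subset M_f\otimes M_f^*$ in $\cS'$. Its class is $a$, by \eqref{rule}.

Let $\bQ$ be the tensor $2$-category of bimodules in $\cC'$ over the algebras $A_0=\one$ and $A_f$, $f\in I$. Let $\bR\subset\bQ$ consist of the bimodules whose underlying object lies in $\cS'$. We write $E(X)$ for the largest subobject of $X$ lying in $\bR$. By Frobenius reciprocity, $E(uXu')=uE(X)u'$ for $u,u'\in\bR$.

The object $M_f$ is a left $A_f$-module, which we denote by $L_f\in\bQ_{f0}$. Thus
$$M_f=Y_fL_f,\qquad Y_f\bar Y_f=a.$$
At this stage the algebras $A_f$ are unrelated. The main point is to identify them in a way which is compatible with products.

\begin{prop}\label{key}
There are invertible objects $u_{fg}\in\bR_{fg}$, $f,g\in I$, such that
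$$Y_fu_{fg}=Y_g,\qquad u_{kf}u_{fg}=u_{kg},\qquad \bar L_fu_{fg}L_g=x_\one^{fg},$$
and such that $E(L_fz\bar L_g)$ is a multiple of $u_{fg}$ for every simple $z\in\cC'$ of length at most $1$.
\end{prop}

For $x\in\cC'$ and $u\in\bR_{fg}$, we put
$$U_{fg}(x)=E(L_fx\bar L_g),\quad X_u=\bar L_fuL_g,\quad v(u)=Y_fu\bar Y_g,\quad n(u)=\ip{v(u)}{\one}.$$
We have
\begin{equation}\label{adj}
\ip{U_{fg}(x)}{u}=\ip{L_fx}{uL_g}=\ip{x}{X_u}.
\end{equation}
We abbreviate $U_{fg}(x_t^{fg})$ to $U_{fg}(x_t)$.

Since $Y_fu\geq n(u)Y_g$ and $u\bar Y_g\geq n(u)\bar Y_f$, we always have $v(u)\geq n(u)a$. We call $u$ \emph{stable} if equality holds. This is equivalent to $Y_fu=n(u)Y_g$, and also to $u\bar Y_g=n(u)\bar Y_f$. An object is stable if and only if all its constituents are. There are finitely many stable simple objects in $\bR_{fg}$, since they occur in $\bar Y_fY_g$. Stable objects of $\bT_{11}$ are defined in the same way.

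\begin{ex}
If $\bT$ is a Temperley--Lieb context, only $t=\one$ is stable. In that case Proposition \ref{key} is essentially contained in Lemma \ref{gram} below. At the other extreme, let $\cS$ be the category of spaces graded by a finite group $G$, and let $a$ be the group algebra. Then $\bT_{11}=\mathrm{Rep}(G)$ and every $t$ is stable. The algebras $A_f$ could a priori be different twisted group algebras, and the left and right actions on $M_f$ could fail to commute. Lemmas \ref{transport} to \ref{coherent} exclude such possibilities.
\end{ex}

\begin{lemma}\label{basic}
Let $f,g,k\in I$.
\begin{enumerate}
\item The objects $uL_g$, $u\in\Irr\bR_{fg}$, are simple and distinct, and $U_{gg}(\one)=\one$.
\item We have $\overline{U_{fg}(x)}=U_{gf}(\bar x)$ and $U_{kf}(x)U_{fg}(y)\leq U_{kg}(xy)$.
\item For $t\neq\one$ we have $v(U_{fg}(x_t))=v(t)$. If $z$ is short for $(f,g)$, then $U_{fg}(z)$ is stable and $n(U_{fg}(z))=N_z$. For every other simple $z$, we have $U_{fg}(z)=0$.
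\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $Y_gE(L_g\bar L_g)\bar Y_g=E(M_g\bar M_g)=a=Y_g\bar Y_g$. Since $E(L_g\bar L_g)$ contains $\one$, it equals $\one$. Hence $\ip{uL_g}{u'L_g}=\ip{u}{u'}$.

2. The first formula is clear. By the first part and \eqref{adj}, we have $U_{fg}(y)L_g\leq L_fy$. So $U_{kf}(x)U_{fg}(y)L_g\leq U_{kf}(x)L_fy\leq L_kxy$, and we apply \eqref{adj} again.

3. By \eqref{rule}, $v(U_{fg}(z))=E(M_fz\bar M_g)=\sum_t\ip{z}{x_t^{fg}}v(t)$.
\end{proof}

\begin{lemma}\label{gram}
Let $f,g\in I$.
\begin{enumerate}
\item The map $t\mapsto U_{fg}(x_t)$ is a bijection from the unstable simple objects of $\bT_{11}$ to those of $\bR_{fg}$. Moreover, with sums taken over simple objects,
\begin{equation}\label{count}
\sum_{u\ \mathrm{stable}}n(u)^2=\sum_{t\ \mathrm{stable}}n(t)^2.
\end{equation}
\item Let $u_0\in\Irr\bR_{fg}$ be stable with $n(u_0)=1$. Suppose that every other stable simple object occurs in some $U_{fg}(x_t)$ with $t\neq\one$. Then $t\mapsto U_{fg}(x_t)$ is a bijection from $\Irr\bT_{11}\setminus\{\one\}$ to $\Irr\bR_{fg}\setminus\{u_0\}$.
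\end{enumerate}
\end{lemma}

\begin{proof}
1. For $s,s'\in\Irr\cS$, we have
$$\ip{\bar Y_fsY_g}{\bar Y_fs'Y_g}=\ip{s}{as'a}=\ip{\bar YsY}{\bar Ys'Y}.$$
In other words,
\begin{equation}\label{vv}
\sum_uv(u)\otimes v(u)=\sum_tv(t)\otimes v(t),
\end{equation}
where the coefficient of each $s\otimes s'$ is a finite sum.

Put $\varepsilon(u,u')=\ip{X_u}{X_{u'}}-\delta_{u,u'}$. These numbers are nonnegative, because $X_u\neq0$. We compute $\ip{\bar M_fsM_g}{\bar M_fs'M_g}$ once from \eqref{rule} and once from $\bar M_fsM_g=\sum_u\ip{v(u)}{s}X_u$. Subtracting \eqref{vv}, we get
$$\sum_{u,u'}\varepsilon(u,u')\,v(u)\otimes v(u')=c\;a\otimes a,\qquad c=\ip{x_\one^{fg}}{x_\one^{fg}}-1.$$
The coefficient of $\one\otimes\one$ gives $c=\sum\varepsilon(u,u')n(u)n(u')$. Hence
$$\sum_{u,u'}\varepsilon(u,u')\big(v(u)\otimes v(u')-n(u)n(u')\,a\otimes a\big)=0.$$
All terms have nonnegative coefficients. So $\varepsilon(u,u')=0$ unless $u$ and $u'$ are both stable.

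If $u$ is unstable, it follows that $X_u$ is simple and occurs in no other $X_{u'}$. This means that $U_{fg}(X_u)=u$. By Lemma \ref{basic}(3), $X_u=x_t^{fg}$ for some $t$ with $v(t)=v(u)$, and this $t$ is unstable. Conversely, if $t$ is unstable, then $U_{fg}(x_t)$ has an unstable constituent $u$, and then $X_u=x_t^{fg}$. We obtain a bijection preserving $n$, and \eqref{count} follows from the coefficient of $\one\otimes\one$ in \eqref{vv}.

2. By the first part, we need only consider stable $t\neq\one$ and stable $u$. With $m_{tu}=\ip{U_{fg}(x_t)}{u}$, we have
$$\sum_{t\neq\one}n(t)^2=\sum_{t\neq\one}\Big(\sum_um_{tu}n(u)\Big)^2\geq\sum_{t\neq\one}\sum_um_{tu}^2n(u)^2\geq\sum_{u\neq u_0}n(u)^2.$$
The two ends are equal by \eqref{count}, and all the $n(u)$ are positive. So $m_{tu_0}=0$ for all $t$, and the remaining $m_{tu}$ form a permutation matrix.
\end{proof}

\begin{lemma}\label{transport}
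Let $f,g,k\in I$ and $t\neq\one$. If $z$ is short for $(f,g)$ and $z\neq M_{\bar f}$, then
$$U_{kf}(x_t)\,U_{fg}(z)=N_z\,U_{kg}(x_t).$$
\end{lemma}

\begin{proof}
If $z\in\cS$, then $f=g$ and $x_t^{kf}z=Y\bar ktf(\bar Yz)$, where $\ip{\bar Yz}{\bar Y}=N_z$. Otherwise $z=M_h$ with $h\neq\one,\bar f$. Then $fh$ does not contain $\one$, and $x_t^{kf}z$ is the sum of $Y\bar kt(fh)\bar Y$ and of words of length $3$.

In both cases the only constituent of $x_t^{kf}z$ on which $U_{kg}$ does not vanish is $x_t^{kg}$, and it has multiplicity $N_z$. So the inequality $\leq$ follows from Lemma \ref{basic}(2). Since $U_{fg}(z)\bar Y_g=N_z\bar Y_f$, both sides have the same image $N_zv(t)$ under $v$. Hence they are equal.
\end{proof}

The next lemma is arithmetic. It uses the Nichols--Zoeller theorem \cite{NZ} in the following form: if $H_0\subset H_1$ are finite dimensional Hopf algebras, then a subcoalgebra $D\subset H_1$ with $DH_0\subset D$ is a free $H_0$-module.

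\begin{lemma}\label{arith}
Let $V\in\bR_{ff}$ be nonzero and stable. If $U_{ff}(x_t)V=n(V)U_{ff}(x_t)$ for all stable $t\neq\one$, then $V$ is a multiple of $\one$.
\end{lemma}

\begin{proof}
The stable objects of $\bR_{ff}$ form a fusion category. It has the fiber functor $u\mapsto\Hom(\bar Y_f,u\bar Y_f)$, whose dimension function is $n$. So it is $\Com(H_1)$ for a finite dimensional Hopf algebra $H_1$, and the subcategory generated by $V$ corresponds to a Hopf subalgebra $H_0$. Suppose that $H_0\neq\C$, and let $p$ be a prime dividing $\dim H_0$.

We claim that $p$ divides $n(x)$ for every stable $x$ with $xV=n(V)x$. We may assume that $x$ is supported on one orbit $\mathcal O$ of simple objects under right multiplication by $\Com(H_0)$. The matrix of right multiplication by $V$ on $\mathcal O$ is irreducible, and it has the positive eigenvector $\sum_{u\in\mathcal O}n(u)u$ for the eigenvalue $n(V)$. By the Perron--Frobenius theorem, $x$ is proportional to this vector. Therefore
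$$n(x)^2=\ip xx\sum_{u\in\mathcal O}n(u)^2.$$
The last sum is the dimension of a subcoalgebra $D$ with $DH_0\subset D$, so it is divisible by $p$. This proves the claim.

Taking $x=U_{ff}(x_t)$, we see that $p$ divides $n(t)$ for all stable $t\neq\one$. By \eqref{count}, $\dim H_1\equiv1\pmod p$. This is impossible, since $\dim H_0$ divides $\dim H_1$.
\end{proof}

We say that a pair $(f,g)$ is \emph{coherent} if the objects $U_{fg}(z)$, for $z$ short, are all multiples of one invertible object $u_{fg}$. By duality, $(f,g)$ is coherent if and only if $(g,f)$ is. If $(f,f)$ is coherent, then $u_{ff}=\one$.

\begin{lemma}\label{coherent}
Every pair $(f,g)\in I\times I$ is coherent.
\end{lemma}

\begin{proof}
We start with two remarks. First, let $U,U'\in\bR_{fg}$ be nonzero, and suppose that $U\bar U'$ is a multiple of $\one$. Then $U$ and $U'$ are multiples of a single simple object $u$ with $u\bar u=\one$, and this object is invertible.

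Second, $\bar fg$ cannot be both a multiple of $\bar f$ and a multiple of $g$. Otherwise $g^2=Ng$ for some $N$, and then $N^2=\ip{g^2}{g^2}=\ip{\bar gg}{g\bar g}\geq1+N^2$.

\smallskip
\emph{Step 1. If $z\neq M_{\bar f}$ and $z'\neq M_g$ are short for $(f,g)$, then $U_{fg}(z)$ and $U_{fg}(z')$ are multiples of the same invertible object.}

Apply Lemma \ref{transport} with $k=f$, first to $z$ and then to the short object $\bar z'\neq M_{\bar g}$ for $(g,f)$. This shows that $V=U_{fg}(z)\overline{U_{fg}(z')}$ satisfies the hypothesis of Lemma \ref{arith}, and the first remark applies.

In particular, $(f,g)$ is coherent when $g\neq\bar f$ and $\bar fg$ is a multiple of neither $\bar f$ nor $g$. Also, if $f=\bar f$, then taking $z'=\one$ shows that $U_{ff}(z)$ is a multiple of $\one$ for every short $z\neq M_f$. So $(f,f)$ is coherent, except possibly when $f=\bar f\leq f^2$.

\smallskip
\emph{Step 2. If $(f,f)$ is coherent and $\bar fg$ is not a multiple of $\bar f$, then $(f,g)$ is coherent.}

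Choose a short $z'\neq M_{\bar f}$. For any short $z$, the product $z\bar z'$ contains no $x_t^{ff}$ with $t\neq\one$. Hence $U_{fg}(z)\overline{U_{fg}(z')}\leq U_{ff}(z\bar z')$ is a multiple of $\one$, as required.

By duality, $(f,g)$ is also coherent if $(g,g)$ is coherent and $\bar fg$ is not a multiple of $g$. In view of the second remark, it remains to prove that $V=U_{ff}(M_f)$ is a multiple of $\one$ when $f=\bar f\leq f^2$. We use induction on the number of distinct constituents of $f^2$.

\smallskip
\emph{Step 3. The case where $f^2$ has a constituent $g\neq\one,f$.}

Here $f\leq fg$, so $fg$ is not a multiple of $g$. We claim that $(f,g)$ is coherent. If $fg$ is not a multiple of $f$, this follows from Step 1.

If $fg$ is a multiple of $f$, it suffices by Step 2 to show that $(g,g)$ is coherent, and by Step 1 we may assume that $g=\bar g\leq g^2$. For every constituent $h$ of $g^2$, the product $fh$ is a multiple of $f$. So $h\leq f^2$ and $h\neq f$, and the induction hypothesis applies to $g$. This proves the claim.

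Now $M_f$ is short for $(f,g)$, and $M_f^2$ contains no $x_t^{fg}$ with $t\neq\one$. So $V\,U_{fg}(M_f)\leq U_{fg}(M_f^2)$ is a multiple of $u_{fg}$. Hence $V$ is a multiple of $\one$.

\smallskip
\emph{Step 4. The case $f^2=\one+Nf$ with $N\geq1$.}

By Ostrik's classification of fusion categories of rank two \cite{O2}, $N=1$. So $V$ is stable and self-dual with $n(V)=1$. It is therefore invertible, with $V^2=\one$. Suppose that $V\neq\one$. We drop the indices $ff$ and write $L=L_f$.

For stable $t\neq\one$, the product $x_tM_f$ is the sum of $x_t+n(t)M_f$ and of words of length $3$. Hence
$$U(x_t)V\leq U(x_t)+n(t)V.$$
Right multiplication by $V$ is an involution on simple objects which exchanges $\one$ and $V$. So the inequality gives $U(x_t)V=U(x_t)$ whenever $U(x_t)$ does not contain $\one$. By Lemma \ref{arith}, some $U(x_{t_0})$ with $t_0\neq\one$ must contain $\one$.

A simple object $u\neq\one,V$ occurs in no $U(z)$ with $z$ short. Since $X_u\neq0$, it occurs in some $U(x_t)$ with $t\neq\one$. Thus Lemma \ref{gram}(2) applies with $u_0=V$. Together with \eqref{adj}, it gives
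$$n(t_0)=1,\qquad \bar LL=a+x_{t_0},\qquad \bar LVL=M_f.$$
Put $r=\ip aa=\sum_tn(t)^2$. Then $\ip{L\bar L}{L\bar L}=\ip{\bar LL}{\bar LL}=r+1$, so $L\bar L=\one+b$ with $\ip bb=r$. Expanding $M_f^2=\bar LV(L\bar L)VL$ and comparing with \eqref{rule}, we find
$$\bar LVbVL=M_f^2-\bar LL=M_f+\sum_{t\neq\one,t_0}n(t)x_t.$$
The right side has squared norm $r-1$. The left side has squared norm at least $\ip bb=r$, because each simple constituent of $b$ contributes a nonzero object. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take the objects $u_{fg}$ given by Lemma \ref{coherent}. They are stable and invertible, so $Y_fu_{fg}=Y_g$, and $U_{fg}(z)=N_zu_{fg}$ for short $z$. With Lemma \ref{basic}(3), this gives the last assertion.

Every simple $u\neq u_{fg}$ occurs in some $U_{fg}(x_t)$ with $t\neq\one$, because $X_u\neq0$. By Lemma \ref{gram}(2), these $U_{fg}(x_t)$ are exactly the simple objects other than $u_{fg}$. So \eqref{adj} gives $X_{u_{fg}}=x_\one^{fg}$.

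By the second remark in the previous proof, Lemma \ref{transport} applies to some short object for $(f,g)$ or for $(g,f)$. In either case it gives $U_{kf}(x_t)u_{fg}=U_{kg}(x_t)$ for all $t\neq\one$. Right multiplication by $u_{fg}$ is a bijection $\Irr\bR_{kf}\to\Irr\bR_{kg}$, so it sends the one remaining object $u_{kf}$ to $u_{kg}$.
\end{proof}

We can now reconstruct the second factor.

\begin{proof}[Proof of Theorem \ref{wreath}]
Fix $f_0\in I$ and rename this index $1$. Put $Y'=Y_{f_0}$, and let $\bT'$ be the Morita context obtained by restricting $\bR$ to the indices $0$ and $1$. Replace each $L_f$ by $u_{f_0f}L_f\in\bQ_{10}$. By Proposition \ref{key}, we now have $Y'L_f=M_f$ and $\bar L_fL_g=x_\one^{fg}$. We also have the following property.
\begin{itemize}
\item[$(*)$] Let $f,h\in I$, and let $z\in\cC'$ be a sum of simple objects of length at most $1$. If $L\leq L_fz$ is simple and $Y'L$ contains $M_h$, then $L=L_h$.
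\end{itemize}
Indeed $L\leq\bar Y'Y'L_h$, so $L=uL_h$ for a simple $u\in\bT'_{11}$, by Lemma \ref{basic}(1). Then $u\leq E(L_fz\bar L_h)$, which is a multiple of $\one$.

\smallskip
\emph{The objects $F_f$.} For $f\in I$ we have $\ip{L_fY'}{\bar Y'\bar L_{\bar f}}=\ip{M_f}{M_f}=1$. Let $F_f\in\bQ_{11}$ be the unique common simple constituent of $L_fY'$ and $\bar Y'\bar L_{\bar f}$. It has multiplicity one in both, and $\bar F_f=F_{\bar f}$.

The object $Y'F_f\bar Y'$ is contained in $M_fa$ and in $aM_f$, so it is a multiple of $M_f$. Since $F_f\bar Y'\leq L_fa$, property $(*)$ shows that $F_f\bar Y'$ is a multiple of $L_f$. The multiplicity is $\ip{F_f}{L_fY'}=1$. Thus
$$F_f\bar Y'=L_f,\qquad Y'F_f=\bar L_{\bar f},\qquad Y'F_f\bar Y'=M_f.$$
We also put $F_\one=\one$.

\smallskip
\emph{Their products.} For $f,g\in I$ we have
\begin{equation}\label{prod}
Y'F_fF_g\bar Y'=\bar L_{\bar f}L_g=\sum_{h\in\Irr\cF}\ip{fg}{h}M_h.
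\end{equation}
Applying $E$ gives $E(F_fF_g)=\delta_{g,\bar f}\one$.

Let $F$ be a simple constituent of $F_fF_g$ not in $\bT'$. Then $Y'F\bar Y'$ contains some $M_h$ with $h\in I$. Its constituents all occur in $aM_ha$ and in \eqref{prod}, so it is a multiple of $M_h$. Since $F\bar Y'\leq F_fL_g\leq L_fM_g$, property $(*)$ shows that $F\bar Y'$ contains $L_h$, that is, $F\leq L_hY'$. The same argument for $\bar F\leq F_{\bar g}F_{\bar f}$ gives $F\leq\bar Y'\bar L_{\bar h}$. Hence $F=F_h$.

Comparing with \eqref{prod}, we get $F_fF_g=\sum_h\ip{fg}{h}F_h$. So the $F_f$ are the simple objects of a full tensor subcategory $\cF'\subset\bQ_{11}$, which is a deformation of $\cF$.

\smallskip
\emph{Freeness.} The inclusions of $\bT'$ and $\cF'$ in $\bQ$ induce a tensor functor $\Phi:\cF'\wr\bT'\to\cC'$. It kills no simple object $X$, because $\one\leq X\bar X$, so it is faithful.

In each of the categories $\cC$, $\cF'\wr\bT'$ and $\cC'$, consider the products
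$$w=s_0M_{f_1}s_1\cdots M_{f_\ell}s_\ell,\qquad s_i\in\cS,\quad f_i\in I.$$
They are closed under products and duals, and every simple object occurs in one of them. To prove that $\Phi$ is an equivalence, it thus suffices to show that $\tau(w)=\ip{w}{\one}$ has the same value in $\cF'\wr\bT'$ as in $\cC'$, or equivalently as in $\cC$.

This is clear for $\ell=0$. For $\ell\geq1$, since $\tau$ is a trace, we have in $\bT*\cF$
$$\tau(w)=\tau(f_1b_1\cdots f_\ell b_\ell),\qquad b_i=\bar Ys_iY\ \ (i<\ell),\quad b_\ell=\bar Ys_\ell s_0Y.$$
By Lemma \ref{normal}, $\tau$ vanishes on alternating products of elements of trace zero in the Grothendieck rings of $\cF$ and $\bT_{11}$. By the usual centering recursion, $\tau(w)$ is therefore a universal polynomial in the traces of products of the $f_i$ and the traces of products of the $b_i$. The latter have the form $\tau(sas'a\cdots s''a)$ with $s,s',\dots,s''\in\cS$.

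So $\tau(w)$ depends only on the fusion rules of $\cF$ and $\cS$ and on the class $a$. The same computation applies to $\bT'*\cF'$, with the same data. Hence $\Phi$ is an equivalence.

\smallskip
\emph{The fusion rules of $\bT'$.} We now have an isomorphism between the semi-rings of $\cF\wr\bT$ and $\cF'\wr\bT'$ which preserves the classes of the objects of $\cS$ and of the $M_h$. Fix $f\in I$.

The constituents of the products $sM_f$ are the words $yf\bar Y$, $y\in\Irr\bT_{01}$. The constituents of the products $\bar M_fsM_f$, apart from objects of $\cS$ and the $M_h$, are the words $x_t=x_t^{ff}$, $t\neq\one$. So the isomorphism induces bijections between the simple objects of $\bT$ and $\bT'$, compatible with duality. For $t,t',t''\neq\one$, we have
$$\ip{sy}{y'}=\ip{s\cdot yf\bar Y}{y'f\bar Y},\quad \ip{yt}{y'}=\ip{yf\bar Y\cdot x_t}{y'f\bar Y},\quad \ip{tt'}{t''}=\ip{x_tx_{t'}}{x_{t''}}.$$
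By Frobenius reciprocity these numbers determine all the fusion rules of $\bT$. Hence $\bT'$ is a deformation of $\bT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{torsion}, we may assume that $\cC=\cD_2\wr\bT$ with $\bT_{11}=\cD_1$. By Theorem \ref{wreath}, a deformation of $\cC$ has the form $\cD_2'\wr\bT'$. It is Morita equivalent to $\bT'_{11}*\cD_2'$.
\end{proof}

\section{Representation theory of quantum automorphism groups}

We call a number $d\in\C$ \emph{generic} if $d=(q+q^{-1})^2$, where $q=\pm1$ or $q$ is not a root of unity. For $d\neq0$, let $\TL_d$ be the Temperley--Lieb $2$-category. It is generated by objects $Y$ of type $01$ and $\bar Y$ of type $10$, together with cups and caps making them left and right duals of each other, such that the two loops are scalars with product $d$. We complete it under sums and summands.

For generic $d$, the Jones--Wenzl projections show that $\TL_d$ is a Morita context. It has the fusion rules of $SL(2)$, with the even representations on the diagonal and the odd ones off the diagonal.

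If $\cF$ has semi-ring $R$, we denote by $R^\wr$ the semi-ring of $\cF\wr\TL_d$ for generic $d$. It depends only on $R$. The following lemma is a form of the well known reconstruction theorem for $SL(2)$, compare \cite{KW}.

\begin{lemma}\label{tl}
Every deformation $\bT'$ of $\TL_4$ is equivalent to $\TL_d$ for a generic $d$.
\end{lemma}

\begin{proof}
If $X$ is simple, then $\one$ occurs once in $X\bar X$. So the composite of any nonzero maps $\one\to X\bar X\to\one$ is nonzero. In particular the generator of $\bT'_{01}$ has nonzero loops, and it defines a $2$-functor $\TL_d\to\bT'$ for some $d=(q+q^{-1})^2\neq0$.

Suppose that the $k$-th Jones--Wenzl projections exist and that their images are the $k$-th simple objects. Their traces are then nonzero, so $[k+1]_q\neq0$. Hence the next projections exist, and by the fusion rules their images are the next simple objects. By induction, $d$ is generic and the functor is bijective on simple objects.
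\end{proof}

As in \cite{Mr}, a \emph{measure} on a finite dimensional algebra $B$ is a linear form $\varphi$ such that the pairing $(x,y)\mapsto\varphi(xy)$ is nondegenerate. Let $\sum_ie_i\otimes e^i$ be the inverse copairing. We say that $(B,\varphi)$ is \emph{generic} if $\sum_ie_ie^i$ is a scalar $\lambda$ and the number $d=\lambda\varphi(1)$ is generic. Such a measure is normalizable in the sense of \cite{Mr}.

\begin{defi}
Let $(B,\varphi)$ be a generic measured semisimple algebra, and let $\Psi$ be a tensor functor from a tensor category $\cF$ to finite dimensional $B$-bimodules. The \emph{quantum automorphism group} $\Aaut(B,\varphi,\Psi)$ is the universal Hopf algebra coacting on the spaces $\Psi(X)$, $X\in\cF$, in such a way that the following maps are colinear:
\begin{itemize}
\item the unit $\C\to B=\Psi(\one)$ and the measure $\varphi$;
\item the maps $\Psi(\alpha)$, for morphisms $\alpha$ of $\cF$;
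\item the products $\mu_{X,X'}:\Psi(X)\otimes\Psi(X')\to\Psi(X)\otimes_B\Psi(X')\simeq\Psi(X\otimes X')$.
\end{itemize}
\end{defi}

For trivial $\cF$ this is $\Aaut(B,\varphi)$, and the next result then reduces to the generic case of \cite[Theorem 1.2]{Mr}.

\begin{prop}\label{rep}
The Hopf algebra $\Aaut(B,\varphi,\Psi)$ exists and is cosemisimple, and
$$\Com(\Aaut(B,\varphi,\Psi))\simeq^\otimes\cF\wr\TL_d.$$
\end{prop}

\begin{proof}
We define a $2$-functor from $\TL_d*\cF$ to algebras and bimodules. It sends the indices $0$ and $1$ to $\C$ and $B$, and the objects $Y$ and $\bar Y$ to $B$ as a right and as a left module. On $\cF$ it is $\Psi$. One duality is given by the unit and the product of $B$. The other is given by $\varphi$ and by $\Delta:B\to B\otimes B$, $\Delta(x)=\sum_ixe_i\otimes e^i$. The two loops are $\varphi(1)$ and $\lambda$, as required.

By restriction we get a fiber functor $F$ on $\cF\wr\TL_d$, with $F(YX\bar Y)=\Psi(X)$. Tannaka reconstruction gives a cosemisimple Hopf algebra $H$ with $\Com(H)\simeq\cF\wr\TL_d$. It coacts as in the definition.

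Let $K$ be another Hopf algebra coacting in this way. Every object of $\cF\wr\TL_d$ is a summand of a sum of products of objects $YX\bar Y$. The morphisms between such products are generated by the morphisms of $\cF$ and by the four cups and caps. Their images under $F$ are the maps listed in the definition, together with maps $\Delta_{X,X'}:\Psi(X\otimes X')\to\Psi(X)\otimes\Psi(X')$ satisfying
$$\Delta_{X,X'}\,\mu_{X,X'}(x\otimes x')=\sum_ixe_i\otimes e^ix'.$$
The copairing is $K$-colinear, since it is inverse to a colinear pairing. As $\mu_{X,X'}$ is colinear and surjective, $\Delta_{X,X'}$ is colinear too. So $F$ lifts uniquely to a tensor functor into $\Com(K)$ with the given coactions. This lift corresponds to a unique Hopf algebra morphism $H\to K$, so $H$ has the universal property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
One direction is Proposition \ref{rep}. Conversely, let $H$ be cosemisimple with semi-ring $R^\wr$. By Theorem \ref{wreath} and Lemma \ref{tl}, $\Com(H)\simeq\cF\wr\TL_d$, where $\cF$ has semi-ring $R$ and $d$ is generic.

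The forgetful functor sends the separable algebra $Y\bar Y$ to a separable, hence semisimple, algebra $B$. Since $\TL_d*\cF$ is the Morita context of $Y\bar Y$, the forgetful functor extends to a $2$-functor from $\TL_d*\cF$ to algebras and bimodules. It sends $Y$ and $\bar Y$ to $B$, and one of the dualities to the unit and the product.

The other duality is then given by a measure $\varphi$ and its copairing. The loop relations say that $(B,\varphi)$ is generic with parameter $d$. Let $\Psi$ be the restriction of the $2$-functor to $\cF$. The forgetful functor is now the functor $F$ from the proof of Proposition \ref{rep}, so $H\simeq\Aaut(B,\varphi,\Psi)$.
\end{proof}

\section{The compact case}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\cF$ be a fusion category with semi-ring $R$. Let $\mathcal M$ be a finite direct sum of copies of the left module category $\cF$, with $N\geq4$ simple objects. Put $B=\C^{\Irr\mathcal M}$, let $\varphi$ be the counting measure, and let
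$$\Psi(X)=\bigoplus_{i,j\in\Irr\mathcal M}\Hom(i,X\otimes j).$$
Composition of morphisms makes $\Psi$ a tensor functor to $B$-bimodules. Here $d=N$ is generic. So $H=\Aaut(B,\varphi,\Psi)$ is cosemisimple with semi-ring $R^\wr$. It is generated by the coefficients of the finitely many comodules $\Psi(f)$, $f\in\Irr\cF$.

Suppose that $\cF$ is unitary. We equip $\Hom(i,X\otimes j)$ with the inner product $(\alpha,\beta)\mapsto\alpha^*\beta\in\End(i)=\C$. Then $\Psi(\alpha)^*=\Psi(\alpha^*)$, the unit is adjoint to $\varphi$, and $\mu_{X,X'}$ is adjoint to $\Delta_{X,X'}$. Thus $\Com(H)$ is realized as a rigid category of Hilbert spaces whose morphisms are closed under adjoints. By Woronowicz's duality theorem \cite{Wo}, $H$ has a compact $*$-structure.

Conversely, let $H$ be a compact Hopf algebra with semi-ring $R^\wr$. The proof of Theorem \ref{wreath} gives a category $\cF'$ with semi-ring $R$, as a full subcategory of the $A$-bimodules in $\Com(H)$. Here $A\subset M\otimes M^*$, where $M$ is a simple comodule, is the sum of the isotypic components belonging to a tensor subcategory.

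Choose an invariant inner product on $M$. Then $M\otimes M^*=\End_\C(M)$ is a comodule $C^*$-algebra. Since the tensor subcategory is closed under conjugation, $A$ is a $*$-subalgebra. So $A$ is a finite dimensional ergodic comodule $C^*$-algebra, that is, a connected $Q$-system, and its unitary bimodules form a rigid $C^*$-tensor category (see \cite{NY}). Every $A$-bimodule is a summand of a free one, and is therefore unitarizable. Hence $\cF'$ has a unitary structure.

Finally, Schopieray \cite{Sc} proved that there are fusion categories whose Grothendieck rings have no pseudo-unitary categorification, and hence no unitary one. If $R$ is the semi-ring of such a category, the Hopf algebra constructed in the first paragraph has no compact deformation.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{normal}}

We adapt van der Waerden's proof of the normal form for free products of groups. Put $\bP=\bT*\cF$ and fix an index $j$. For $i=0,1$, let $\cW_i$ be the semisimple category whose simple objects are the reduced words of type $ij$.

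The context $\bT$ acts on $\cW=(\cW_0,\cW_1)$ by multiplication on the first letter $t_0$. Indeed, $\cW$ is the direct sum of one copy of $\bT_{\bullet j}$, for the words of length zero, and of one copy of $\bT_{\bullet1}$ for each tail $f_1t_1\cdots f_\ell t_\ell$.

The category $\cF$ acts on $\cW_1$. Indeed, $\cW_1$ is the direct sum of one copy of $\cF$ for each word $w$ with $t_0\neq\one$ or $\ell=0$. In this copy, $\one$ corresponds to $w$, and a simple $f\neq\one$ corresponds to the word $\one fw$. By the universal property, $\cW$ is a $\bP$-module category.

Let $G:\cW\to\bP_{\bullet j}$ send a word to the product of its letters. By the two descriptions above, $G$ is a module functor for $\bT$ and for $\cF$, hence for $\bP$. Let $G':\bP_{\bullet j}\to\cW$ be given by the action on the unit word at $j$.

Then $GG'$ is a $\bP$-module endofunctor of $\bP_{\bullet j}$ which fixes the unit, so it is isomorphic to the identity. The functor $G'G$ fixes every simple object, so it is isomorphic to the identity too. Thus $G$ is an equivalence, which gives semisimplicity and the list of simple objects. Duals exist because each reduced word is a product of objects which have duals. \qed

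\end{document}
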